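\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\hTil}{\widehat{\mathscr{T}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Fun}{\mathsf{Fun}}
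\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The Endomorphismensatz and bad characteristic]{The Endomorphismensatz for arbitrary root data, and gradings in bad characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the endomorphisms of the ``big'' monodromic sheaf on a finite union of Schubert varieties of a Kac--Moody group, with no assumption on the root datum, the coefficient ring or the monodromy. The answer is the equivariant K-theory of the corresponding union of dual Schubert varieties, and the Struktursatz holds in the same generality. For a reductive group, the description due to Bezrukavnikov--Riche holds if and only if the characteristic does not divide the number of components of the center.

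We then show that K-theory can be replaced by cohomology exactly in good characteristic. For a simple group in bad characteristic, the category of Bruhat-constructible perverse sheaves admits no nontrivial grading, and the formality theorem of Achar--Riche fails. In characteristic $2$ their character formula for tilting sheaves fails too, already for $\mathrm{SO}_7$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Endomorphismensatz}

Let $G$ be a complex connected reductive group, with Borel subgroup $B=TU$, Weyl group $W$ and Langlands dual data $G^\vee \supset B^\vee \supset T^\vee$. Let $\bk$ be a field of characteristic $p \geq 0$, and let $\scO$ be the category of Bruhat-constructible perverse $\bk$-sheaves on $G/B$. We write $\scT_w$ and $\scP_w$ for its indecomposable tilting and projective objects. If $w_0$ is the longest element of $W$, then $\scT_{w_0} \cong \scP_e$.

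For $\bk=\C$, Soergel's Endomorphismensatz~\cite{So} identifies $\End(\scT_{w_0})$ with the cohomology of $G^\vee/B^\vee$. Achar--Riche~\cite{AR1} extended this statement to good characteristic. Bezrukavnikov--Riche~\cite{BR} then found a multiplicative version, valid over all fields. Let $R_T^\wedge$ be the completion of $\bk[X_*(T)]$ at its augmentation ideal, and let $\hTil_{w_0}$ be the free-monodromic lift of $\scT_{w_0}$ to $G/U$. Left and right monodromy define a morphism
\begin{equation}
\label{eqn:mon}
R_T^\wedge \otimes_{(R_T^\wedge)^W} R_T^\wedge \to \End(\hTil_{w_0}),
\end{equation}
and \cite[Theorem~9.1]{BR} states that it is invertible if $G$ is semisimple of adjoint type.

\subsection{Later developments}

Gouttard~\cite{Go} treated non-unipotent monodromy. Taylor~\cite{Ta} removed the completion from~\eqref{eqn:mon}, for groups with connected center and field coefficients. Eberhardt--Eteve~\cite{EE} proved the companion Struktursatz over $\Z$, for Kac--Moody root data that are cofree and of adjoint type. Dhillon--Li--Yun--Zhu~\cite{DLYZ} described the monodromic Hecke categories of loop groups by Soergel bimodules when $p \neq 2$.

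These results are phrased in terms of bimodules over the monodromy algebra. In general, monodromy does not generate the endomorphisms of the big object. Our first goal is to compute all of these endomorphisms, with no hypothesis.

\subsection{The general statement}
\label{ss:intro-general}

Let now $G$ be the Kac--Moody group of an arbitrary root datum, and set $\Lambda:=X_*(T)$. Let $Q$ be the free abelian group on the simple coroots. The natural map $Q \to \Lambda$ need not be injective. By an \emph{ideal} we mean a finite subset $I \subset W$ which is closed downwards for the Bruhat order. We set
\[
Y_I := \bigsqcup_{w \in I} BwB/B, \qquad Y_I^\vee := \bigsqcup_{w \in I} B^\vee w^{-1} B^\vee/B^\vee .
\]
The compact torus with character lattice $Q$ acts on $Y_I^\vee$. We denote by $\sK_I$ the corresponding equivariant topological K-theory ring, which is a $\Z[Q]$-algebra.

For any commutative $\Z[\Lambda]$-algebra $A$, we consider the derived category $D_I(A)$ of constructible sheaves of $A$-modules on the preimage of $Y_I$ in $G/U$ whose monodromy along $T$ is given by $\Lambda \to A^\times$; see~\S\ref{ss:def}. For $A=\bk$, $A=R_T^\wedge$ and $A=\Z[\Lambda]$ one obtains respectively the Bruhat-constructible category, the completed category of~\cite{BR}, and the universal category of~\cite{EE}. The role of $\scT_{w_0}$ is played by an object $\Xi_I^A$ with free stalks of rank one. It is obtained by extension of scalars from the object that corepresents Soergel's functor; see~\S\ref{ss:big}.

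\begin{thm}
\label{thm:main}
For any root datum, any $A$ and any ideal $I$, the following hold.
\begin{enumerate}
\item
\label{it:end}
There is an isomorphism of $A$-algebras
\[
A \otimes_{\Z[Q]} \sK_I \simto \End(\Xi_I^A),
\]
compatible with restriction to smaller ideals. A class acts on the stalk at $w$ through its restriction to the fixed point $w^{-1}B^\vee$. Moreover, we have $\Hom(\Xi_I^A,\Xi_I^A[n])=0$ for $n \neq 0$.
\item
\label{it:str}
The functor $\Hom(\Xi_I^A,-)$, with values in $(A \otimes_{\Z[Q]} \sK_I)$-modules, is fully faithful on the tilting objects of $D_I(A)$.
\end{enumerate}
\end{thm}

In particular, we obtain the exact range of validity of the theorem of~\cite{BR}.

\begin{cor}
\label{cor:completed}
For any connected reductive group $G$ and any field $\bk$ we have
\[
\End(\hTil_{w_0}) \cong R_T^\wedge \otimes_{\Z[\Lambda]} \sK_{T^\vee}(G^\vee/B^\vee).
\]
The morphism~\eqref{eqn:mon} is an isomorphism if $\#\pi_0(Z(G))$ is invertible in $\bk$. Otherwise it is not surjective.
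\end{cor}

\subsection{Bad characteristic}
\label{ss:intro-bad}

Our second goal is to decide, for reductive $G$, when K-theory can be replaced by cohomology. This matters because the grading on cohomology is the source of the graded version of $\scO$, and of Koszul duality~\cite{BGS,AR2}. In~\cite[\S 1.7]{BR} the authors observe that in small characteristic their algebra has no apparent grading. They leave open the meaning of this fact, and the relation with the mixed perverse sheaves of~\cite{AR2}.

By a \emph{grading on $\scO$} we mean $\Z$-gradings on the spaces $\Hom(\scP_v,\scP_w)$ which are compatible with composition. We call it \emph{trivial} if there are integers $c_w$ such that $\Hom(\scP_v,\scP_w)$ is concentrated in degree $c_w-c_v$ for all $v,w$. Let $\scE$ be the direct sum of the indecomposable parity sheaves $\scE_w$ on $G/B$. We regard $\bE:=\Hom^\bullet(\scE,\scE)$ as a dg-algebra with zero differential, and denote by $\Perf(\bE)$ the derived category of perfect right dg-modules. (Since $\bE$ is quasi-hereditary, these are the dg-modules with finite-dimensional cohomology.)

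\begin{thm}
\label{thm:good}
Assume that $G$ is simple, and that $\bk$ is a finite field with more than two elements. The following conditions are equivalent:
\begin{enumerate}
\item
\label{it:good}
$p$ is good for $G$;
\item
\label{it:coh}
$\End(\scT_{w_0})$ is isomorphic to $\sH^\bullet(G^\vee/B^\vee;\bk)$ as an ungraded $\bk$-algebra;
\item
\label{it:poinc}
$\End(\scT_{w_0})$ admits a grading with Poincar\'e polynomial $\sum_{w \in W} z^{\ell(w)}$;
\item
\label{it:grading}
$\scO$ admits a nontrivial grading;
\item
\label{it:formal}
there is a $\bk$-linear triangulated equivalence $\Db_U(G/B,\bk) \cong \Perf(\bE)$.
\end{enumerate}
\end{thm}

That \eqref{it:good} implies \eqref{it:coh} and \eqref{it:formal} is due to Achar--Riche; see \cite[Theorem~2.1]{AR1} and \cite[\S 1.4]{AR2}. The assumption on $\bk$ only serves to quote these results. We prove the converse implications over any field. In~\cite[\S 1.4]{AR2} the formality statement~\eqref{it:formal} is expected to hold at bad primes too, and the theorem shows that it fails at every one of them. It also settles the question from~\cite{BR}: in bad characteristic, neither mixed perverse sheaves nor any other category provides a nontrivial graded version of $\scO$.

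The difference can even be seen on characters. Let $\scE_w^\vee$ denote the indecomposable parity sheaves on $G^\vee/B^\vee$. In good characteristic, \cite[Theorems~2.1 and~2.2]{AR1} give the formula
\begin{equation}
\label{eqn:char}
(\scT_{w^{-1}} : \nabla_{v^{-1}}) = \dim \sH^\bullet \bigl( (\scE_w^\vee)_{vB^\vee} \bigr),
\end{equation}
whose right-hand side is the value at $1$ of a $p$-Kazhdan--Lusztig polynomial. It is suggested in~\cite[Remark~2.3]{AR1} that this might hold for all $p$.

\begin{thm}
\label{thm:char}
Assume that $p=2$ and that $G$ is of type $B_n$ $(n \geq 3)$, $C_n$ $(n \geq 4)$, $D_n$ $(n \geq 6)$, $F_4$, $E_7$ or $E_8$. Then~\eqref{eqn:char} fails for some $v,w \in W$.
\end{thm}

\subsection{Some remarks}

The proof of Theorem~\ref{thm:main} uses the results of~\cite{EE} for one auxiliary root datum. We embed $\End(\Xi_I)$ in an algebra of functions on $I$, as in~\cite{BR}, and identify the image by localizing in codimension one, as in~\cite{Ta}. A comparison of determinants replaces the Pittie--Steinberg theorem, which is not available for infinite $W$. The other coefficient rings and root data are reached by extension of scalars. This step is formal for part~\eqref{it:end}, and needs an argument for part~\eqref{it:str}. For $A=\bk$ the Struktursatz goes back to~\cite{BBM}. The link between monodromic sheaves and the K-theory of the dual flag variety appears in~\cite{BR} and was developed in~\cite{Eb,EE}.

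Unlike Corollary~\ref{cor:completed} and Theorem~\ref{thm:good}, Theorem~\ref{thm:char} is not a classification. We do not decide whether~\eqref{eqn:char} holds at odd bad primes, or for $p=2$ in the finitely many remaining types.

\subsection{Contents}

Section~\ref{sec:twisted} sets up the categories $D_I(A)$. Theorem~\ref{thm:main} and Corollary~\ref{cor:completed} are proved in Section~\ref{sec:end}. In Section~\ref{sec:coinv} we study gradings on the multiplicative coinvariant algebra, and in Section~\ref{sec:gradings} we deduce Theorem~\ref{thm:good}. Section~\ref{sec:char} contains the proof of Theorem~\ref{thm:char}.

\section{Twisted sheaves}
\label{sec:twisted}

\subsection{Definition}
\label{ss:def}

We keep the notation of~\S\ref{ss:intro-general}. We denote by $S \subset W$ the simple reflections, by $\alpha_s$ and $\alpha_s^\vee$ the simple roots and coroots, and by $\Phi^\vee_+ \subset Q$ the positive real coroots. Let $\pi : G/U \to Y:=G/B$ be the natural $T$-torsor, and let $j_w : Y_w \to Y$ be the embedding of the cell $BwB/B$.

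Let $\scL_A$ be the rank-one local system of $A$-modules on $T$ with monodromy $\Lambda \to A^\times$. A \emph{twisted sheaf} on a locally closed subset $Z \subset Y_I$ is a sheaf of $A$-modules on $\pi^{-1}(Z)$ which has the form $\scG \boxtimes_A \scL_A$ in local trivializations of $\pi$. Twisted sheaves form an abelian category. Locally on $Z$ it is equivalent to the category of sheaves of $A$-modules, so the usual functors attached to locally closed embeddings are defined.

Since $Y_w$ is contractible, it carries a twisted local system $\scL_w$ which is free of rank one. We set
\[
\Delta_w := (j_w)_! \scL_w[\ell(w)], \qquad \nabla_w := (j_w)_* \scL_w[\ell(w)].
\]
We define $D_I(A)$ as the full subcategory of the bounded derived category of twisted sheaves on $Y_I$ whose objects have perfect stalks and locally constant cohomology on the cells. As a thick subcategory it is generated by the $\Delta_w$, and also by the $\nabla_w$, for $w \in I$. By adjunction,
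\begin{equation}
\label{eqn:DN}
\Hom(\Delta_v,\nabla_w[n]) \cong
\begin{cases}
A & \text{if $v=w$ and $n=0$;} \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
We write $D(A)$ for the union of the categories $D_I(A)$.

We say that $\scF$ has a \emph{standard filtration} if for all $w$ we have $j_w^* \scF \cong \scF^w \otimes_A \scL_w[\ell(w)]$, for some finitely generated projective $A$-module $\scF^w$. Such an object is an iterated extension of the objects $\scF^w \otimes_A \Delta_w$. Costandard filtrations are defined in the same way using $j_w^!$. An object with both kinds of filtrations is called \emph{tilting}.

\subsection{Change of coefficients}

\begin{lem}\phantomsection
\label{lem:bc}
\begin{enumerate}
\item
The category $D_I(A)$, with its objects $\Delta_w$ and $\nabla_w$, depends only on the Cartan matrix and on the $\Z[Q]$-algebra $A$.
\item
For a morphism $A \to A'$, the functor $\scF \mapsto \scF^{A'} := A' \otimes_A^L \scF$ sends $\Delta_w$ to $\Delta_w$ and $\nabla_w$ to $\nabla_w$. For $\scF,\scG$ in $D_I(A)$ it induces an isomorphism
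\[
A' \otimes_A^L \RHom(\scF,\scG) \simto \RHom(\scF^{A'},\scG^{A'}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The flag variety depends only on the Cartan matrix. Let $X_0 \to Y$ be the torsor attached to the root datum with cocharacter lattice $Q$. Then $\pi$ is induced from $X_0$ along $Q \otimes \C^\times \to T$. Pullback along $X_0 \to G/U$ is an equivalence on twisted sheaves, since in a local trivialization of $X_0$ it is the identity functor on sheaves of $A$-modules.

(2) The claim for $\Delta_w$ is clear. Choose a finite triangulation of $Y_I$ in which each cell is a union of open simplices. The open star $O_\sigma$ of a simplex $\sigma$ is contractible, so $\pi$ is trivial over it. The stalk of $\nabla_w$ at a point $x \in \sigma$ is, up to shift, the cochain complex of $O_\sigma \cap Y_w$ with coefficients in a rank-one local system. This space has the homotopy type of a finite complex, so the stalk commutes with extension of scalars.

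Let $P_\sigma$ be the extension by zero of the constant sheaf $A$ on $O_\sigma$. By~\cite[Proposition~8.1.4]{KS} we have $\RHom(P_\sigma,\scG) \cong \scG_x$, and similarly over $A'$. Hence the morphism in the statement is invertible for $\scF=P_\sigma$. By descending induction on dimension, the triangulated category generated by the $P_\sigma$ contains the extension by zero of the constant sheaf on each open simplex. It therefore contains each $\Delta_w$, and the claim follows.
\end{proof}

We introduce an auxiliary root datum for our Cartan matrix. Its cocharacter lattice is
\[
\Lambda' := Q \oplus \bigoplus_{s \in S} \Z\varpi_s, \qquad \text{with} \quad \langle \varpi_s,\alpha_t \rangle = \delta_{s,t}.
\]
We set $R:=\Z[\Lambda']$, and regard any $\Z[Q]$-algebra $A$ as an $R$-algebra via $e^{\varpi_s} \mapsto 1$. By Lemma~\ref{lem:bc}, for any root datum and any $A$ we obtain a functor $D(R) \to D(A)$, $\scF \mapsto \scF^A$.

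Real coroots are primitive in $\Lambda'$. Hence the elements $1-e^\beta$ with $\beta \in \Phi^\vee_+$ are pairwise non-associate primes of the factorial ring $R$. For $w \in W$ we set
\[
\sd_w := \prod_{\beta \in \Phi^\vee_+, \ ws_\beta<w} (1-e^\beta).
\]

\subsection{The functor \texorpdfstring{$\VV$}{V}}
\label{ss:V}

The auxiliary root datum is cofree (the simple coroots are linearly independent) and of adjoint type (each $\alpha_s : \Lambda' \to \Z$ is surjective). Thus $D(R)$ is the universal monodromic Hecke category of~\cite{EE}. We will use the following facts from~\cite[\S 1.5 and Section~6]{EE}, which build on~\cite{Ta} and~\cite{LNY}.

\begin{enumerate}
\item[(F1)]
Convolution $\star$ makes $D(R)$ a monoidal category with unit $\Delta_e=\nabla_e$. The objects $\Delta_s$ and $\nabla_s$ are inverse to each other. If $\ell(vw)=\ell(v)+\ell(w)$, then $\Delta_v \star \Delta_w \cong \Delta_{vw}$ and $\nabla_v \star \nabla_w \cong \nabla_{vw}$.
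\item[(F2)]
The $R$-linear structure of $D(R)$ is the right monodromy. Left monodromy gives a second action of $R$ on the identity functor, for which $a \in R$ acts on $\Delta_w$ and $\nabla_w$ as the scalar $w^{-1}(a)$.
\item[(F3)]
For $s \in S$ there is a tilting object $\scB_s$ which fits into distinguished triangles $\Delta_s \to \scB_s \to \Delta_e \xrightarrow{[1]}$ and $\nabla_e \to \scB_s \to \nabla_s \xrightarrow{[1]}$.
\item[(F4)]
Vanishing cycles at the base point define a monoidal triangulated functor $\VV$ from $D(R)$ to the derived category of $R$-bimodules, compatible with both monodromies. It is fully faithful on tilting objects, and $\VV(\scB_s) \cong R \otimes_{R^s} R$.
\end{enumerate}

Let $R_w$ be the bimodule which is free of rank one on the right, with $a \cdot m = m \cdot w^{-1}(a)$. Since $(1,e^{\varpi_s})$ is a basis of $R$ over $R^s$, we have
\begin{equation}
\label{eqn:Bs}
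R \otimes_{R^s} R \cong \{(a,b) \in R_e \oplus R_s \mid a \equiv b \bmod (1-e^{\alpha_s^\vee})\}.
\end{equation}

\begin{lem}
\label{lem:V}
We have $\VV(\Delta_w) \cong R_w \cong \VV(\nabla_w)$. The image under $\VV$ of the natural morphism $\Delta_w \to \nabla_w$ is right multiplication by $\sd_w$, up to a unit.
\end{lem}

\begin{proof}
The morphisms $\scB_s \to \Delta_e$ and $\nabla_e \to \scB_s$ of (F3) generate the corresponding Hom-modules. By (F4), the same holds for their images under $\VV$. Up to units, these images are therefore the projection of~\eqref{eqn:Bs} onto $R_e$ and the inclusion of $(1-e^{\alpha_s^\vee})R_e$. Their kernel and cokernel are $(1-e^{\alpha_s^\vee})R_s$ and $R_s$ respectively. This proves the case $w=s$.

In general, choose a reduced expression $w=s_1 \cdots s_n$. The convolution of the morphisms $\Delta_{s_i} \to \nabla_{s_i}$ is invertible over $Y_w$, so it is a unit multiple of the natural morphism. Since $\VV$ is monoidal, it is sent to multiplication by $\prod_i s_n \cdots s_{i+1}(1-e^{\alpha_{s_i}^\vee})=\sd_w$, up to a unit.
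\end{proof}

We set $V:=\sH^0 \circ \VV$, which we regard as a functor to $R$-modules via the right action. If $\scF$ has a standard or a costandard filtration, then by Lemma~\ref{lem:V} the complex $\VV(\scF)$ is concentrated in degree $0$, and $V(\scF)$ is finitely generated and projective.

\section{Endomorphismensatz and Struktursatz}
\label{sec:end}

\subsection{The big object}
\label{ss:big}

\begin{lem}
\label{lem:Xi}
For any ideal $I$, the restriction of $V$ to $D_I(R)$ is corepresented by an object $\Xi_I$. This object has a standard filtration, with $(\Xi_I)^w \cong R$ for all $w \in I$. Its restriction to $Y_J$ is $\Xi_J$ for any ideal $J \subset I$. If $W$ is finite, then $\Xi_W$ is tilting.
\end{lem}

\begin{proof}
We argue by induction, starting from $\Xi_\varnothing=0$. Let $w$ be maximal in $I$, let $J:=I \smallsetminus \{w\}$, and let $\xi_J \in V(\Xi_J)$ be the universal element. The cone $\scC$ of $\Delta_w \to \nabla_w$ belongs to $D_J(R)$. Choose a generator $\eta$ of $V(\nabla_w)$, and consider the morphism $\Xi_J \to \scC$ which sends $\xi_J$ to the image of $\eta$. We define $\Xi_I$ by a distinguished triangle
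\[
\Xi_I \to \Xi_J \oplus \nabla_w \to \scC \xrightarrow{[1]},
\]
whose second map is the difference of the two given maps. Then $(\xi_J,\eta)$ lifts to some $\xi_I \in V(\Xi_I)$, and we have a distinguished triangle
\begin{equation}
\label{eqn:tri}
\Delta_w \to \Xi_I \to \Xi_J \xrightarrow{[1]}.
\end{equation}

Consider the morphism of functors $\Hom(\Xi_I,-) \to V$ defined by $\xi_I$. It is invertible on $D_J(R)$, since $\Delta_w$ has no nonzero morphism to this subcategory. It is also invertible on the shifts of $\nabla_w$. Indeed, $\Hom^\bullet(\Xi_I,\nabla_w)$ is freely generated by the projection $\Xi_I \to \nabla_w$, which is sent to $\eta$. Hence it is invertible on $D_I(R)$.

The claims on stalks and restrictions follow from~\eqref{eqn:tri} and adjunction. For the last claim we use an argument from~\cite{Ta}. The object $\nabla_{w_0} \star \Xi_W$ corepresents $V(\Delta_{w_0} \star -) \cong V$, so it is isomorphic to $\Xi_W$. It is an iterated extension of the objects $\nabla_{w_0} \star \Delta_w \cong \nabla_{w_0w}$.
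\end{proof}

The object $\Xi_I^A$ of Theorem~\ref{thm:main} is by definition the image of $\Xi_I$ in $D_I(A)$.

\subsection{K-theory of Schubert varieties}

Fix a total order $\preceq$ on $I$ that refines the Bruhat order. We call a morphism of $R$-modules $M \to \Fun(I,R)$ \emph{triangular} if $M$ has a basis indexed by $I$ whose images $f_w$ satisfy
\[
f_w(w)=\sd_w, \qquad f_w(v)=0 \quad \text{for $v \prec w$.}
\]
Such a morphism is injective, with determinant $\prod_{w \in I} \sd_w$. Let $\mathcal{Z}_I \subset \Fun(I,R)$ be the subalgebra of functions $f$ such that
\begin{equation}
\label{eqn:gkm}
f(w) \equiv f(ws_\beta) \bmod (1-e^\beta)
\end{equation}
whenever $\beta \in \Phi^\vee_+$ and $w,ws_\beta \in I$. The next lemma is well known, see~\cite{KK,HHH}. We recall its short proof.

\begin{lem}
\label{lem:K}
Restriction to the fixed points $w^{-1}B^\vee$ defines a triangular morphism $R \otimes_{\Z[Q]} \sK_I \to \Fun(I,R)$, whose image is $\mathcal{Z}_I$.
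\end{lem}

\begin{proof}
The cell through $w^{-1}B^\vee$ is a linear representation of the torus. Up to sign, its weights are the $\beta \in \Phi^\vee_+$ with $ws_\beta<w$. Its K-theory with compact supports is freely generated by the Thom class, which has even degree and restricts at the origin to a unit multiple of $\sd_w$. Adding the cells one at a time, we obtain triangularity.

The fixed points labelled by $w$ and $ws_\beta$ lie on a projective line in $Y_I^\vee$ on which $\ker(\beta)$ acts trivially. Hence the image is contained in $\mathcal{Z}_I$. Conversely, let $f \in \mathcal{Z}_I$ be nonzero, and let $w$ be the first element with $f(w) \neq 0$. By~\eqref{eqn:gkm}, $\sd_w$ divides $f(w)$. We subtract a multiple of $f_w$ and conclude by induction.
\end{proof}

\subsection{Identification of \texorpdfstring{$\End(\Xi_I)$}{End(Xi)}}

\begin{lem}
\label{lem:refl}
Let $\beta \in \Phi^\vee_+$ and $u \in W$. If $u(\lambda)-\lambda \in \Z\beta$ for all $\lambda \in \Lambda'$, then $u \in \{e,s_\beta\}$.
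\end{lem}

\begin{proof}
After conjugating, we can assume that $\beta=\alpha_s^\vee$. There is a real linear form on $\Lambda'$ which vanishes on $\alpha_s^\vee$ and is positive on the other simple coroots. It is fixed by $u$, and its stabilizer is $\{e,s\}$ by~\cite[Proposition~3.12]{Kac}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm \ref{thm:main}\eqref{it:end}}]
The action on the modules $(\Xi_I)^w$ defines an algebra morphism
\[
\gr : \End(\Xi_I) \to \Fun(I,R).
\]
We first show that it is triangular. Let $w$ be the last element of $I$, and $J:=I \smallsetminus \{w\}$. Applying $V$ to~\eqref{eqn:tri} gives an exact sequence
\[
0 \to V(\Delta_w) \to \End(\Xi_I) \to \End(\Xi_J) \to 0.
\]
On the submodule $V(\Delta_w)$, the components of $\gr$ labelled by $J$ vanish. The component labelled by $w$ is the map $V(\Delta_w) \to V(\nabla_w) \cong R$. The claim therefore follows from Lemma~\ref{lem:V} and induction.

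Let $E$ be the image of $\gr$. We now show that $\mathcal{Z}_I \subset E$. Since $E$ is free over $R$, it is the intersection of its localizations $E_\fp$ at primes of height one. If $\fp$ contains none of the $1-e^\beta$, then $E_\fp=\Fun(I,R_\fp)$ by triangularity. So we can assume that $\fp=(1-e^\beta)$.

By (F2), for $\lambda \in \Lambda'$ and $v \in I$ the algebra $E$ contains the function
\[
g_{\lambda,v} : x \mapsto e^{x^{-1}\lambda}-e^{v^{-1}\lambda},
\]
which also lies in $\mathcal{Z}_I$. Fix $w \in I$. For each $v \in I \smallsetminus \{w,ws_\beta\}$, Lemma~\ref{lem:refl} provides $\lambda_v$ such that $w^{-1}\lambda_v-v^{-1}\lambda_v \notin \Z\beta$. The product $g$ of the functions $g_{\lambda_v,v}$ is supported on $I \cap \{w,ws_\beta\}$, where its values are units in $R_\fp$. If $ws_\beta \notin I$, then $g$ generates the $R_\fp$-module of functions supported at $w$. If $ws_\beta \in I$, choose $\lambda$ such that $w^{-1}\lambda-s_\beta w^{-1}\lambda=\beta$; this is possible because real roots are surjective on $\Lambda'$. The function $g \cdot g_{\lambda,w}$ vanishes at $w$, and its value at $ws_\beta$ generates $\fp R_\fp$. Together with $g$, it generates the $R_\fp$-module of functions supported on $\{w,ws_\beta\}$ whose two values agree modulo $\fp$. Summing over all cosets, we obtain $\mathcal{Z}_I \subset E_\fp$.

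The free modules $\mathcal{Z}_I \subset E$ have the same determinant in $\Fun(I,R)$, so they are equal. In view of Lemma~\ref{lem:K}, this gives the isomorphism over $R$, and the stated compatibilities are clear from its construction. Finally, $\RHom(\Xi_I,\Xi_I)$ is a free module placed in degree $0$, because $\Xi_I$ has a standard filtration. The case of a general $A$ follows by Lemma~\ref{lem:bc}.
\end{proof}

\subsection{Struktursatz}

Let $\Theta_s:=\scB_s \star (-)$. This $R$-linear functor has the following three properties.
\begin{itemize}
\item
It preserves objects with a standard, resp.~costandard, filtration. Indeed, by (F1) and (F3), $\Theta_s(\Delta_w)$ is an extension of $\Delta_w$ and $\Delta_{sw}$ in some order, and similarly for $\nabla_w$.
\item
We have $V \circ \Theta_s \cong R \otimes_{R^s} V(-) \cong V^{\oplus 2}$.
\item
It is self-adjoint. Indeed, $R$ is obtained from $R^s$ by adjoining a root of a monic quadratic polynomial, so it is a Frobenius extension. Hence the bimodule $R \otimes_{R^s} R$ is self-dual, and so is $\scB_s$ by (F4).
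\end{itemize}
We call \emph{Bott--Samelson objects} the tilting objects $\Theta_{s_1} \cdots \Theta_{s_n}(\Delta_e)$ and their images in $D(A)$.

The following lemma is what allows the Struktursatz to survive an arbitrary extension of scalars.

\begin{lem}
\label{lem:split}
In $D(R)$, let $\scB$ be a Bott--Samelson object, let $\scF$ have a standard filtration, and let $\scG$ have a costandard filtration. Then the maps
\[
\Hom(\scF,\scB) \to \Hom_R(V\scF,V\scB), \qquad \Hom(\scB,\scG) \to \Hom_R(V\scB,V\scG)
\]
are split injections of $R$-modules.
\end{lem}

\begin{proof}
Assume first that $\scB=\Delta_e$. The first map is then dual to the surjection $V(\scF) \to \scF^e$ of projective modules. The second one is $V((j_e)_! j_e^! \scG) \to V(\scG)$. It is injective with projective cokernel, since the cone of $(j_e)_! j_e^! \scG \to \scG$ has a costandard filtration.

Now let $\scB=\Theta_s(\scB')$, and let $\varepsilon : \Theta_s\Theta_s(\scB') \to \scB'$ be the counit. By induction, the composition
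\[
\Hom(\scF,\scB) \simto \Hom(\Theta_s\scF,\scB') \to \Hom_R(V\Theta_s\scF,V\scB')
\]
is a split injection. It sends $f$ to $V(\varepsilon) \circ V(f)^{\oplus 2}$, so it factors $R$-linearly through $f \mapsto V(f)$. The latter map is therefore a split injection too. The second map is treated in the same way, using the unit.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm \ref{thm:main}\eqref{it:str}}]
We first reduce to Bott--Samelson objects. Let $\scT$ be tilting in $D_I(A)$. By recollement and~\eqref{eqn:DN}, $\End(\scT)$ has a filtration with subquotients
\[
\Hom(j_w^*\scT,j_w^!\scT) \cong \Hom(\scT,\nabla_w) \otimes_A \Hom(\Delta_w,\scT), \qquad w \in I.
\]
Let $\scB$ be the Bott--Samelson object of a reduced expression for $w$. By~\eqref{eqn:DN}, any morphism $\scT \to \nabla_w$ lifts to $\scB$, and any morphism $\Delta_w \to \scT$ extends to $\scB$. The resulting compositions $\scT \to \scB \to \scT$ span the subquotient labelled by $w$. Hence $\id_\scT$ factors through a direct sum of Bott--Samelson objects in $D_I(A)$.

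Let then $\scB,\scB'$ be Bott--Samelson objects in $D_I(R)$. Set $\scP:=V(\scB) \otimes_R \Xi_I$, which is a finite direct sum of copies of $\Xi_I$. We complete the evaluation morphism to a distinguished triangle
\[
\scF \to \scP \to \scB \xrightarrow{[1]}.
\]
The dual of the map $\scP^w \to \scB^w$ is $\Hom(\scB,\nabla_w) \to \Hom_R(V\scB,V\nabla_w)$, which is a split injection by Lemma~\ref{lem:split}. Hence $\scF$ has a standard filtration.

Write $V_A:=\Hom(\Xi_I^A,-)$ and $E:=\End(\Xi_I^A)$. Each complex $\RHom$ needed below is a projective $R$-module in degree $0$. By Lemma~\ref{lem:bc}, the corresponding Hom-modules over $A$ are obtained by applying $A \otimes_R -$. In particular, $V_A$ turns our triangle into a short exact sequence, and it defines a morphism between the exact sequences
\begin{gather*}
0 \to \Hom(\scB^A,\scB'^A) \to \Hom(\scP^A,\scB'^A) \to \Hom(\scF^A,\scB'^A), \\
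0 \to \Hom_E(V_A\scB^A,M) \to \Hom_E(V_A\scP^A,M) \to \Hom_E(V_A\scF^A,M),
\end{gather*}
where $M:=V_A(\scB'^A)$. It is bijective on the middle terms. It is injective on the right-hand terms by Lemma~\ref{lem:split}, since split injections are preserved by $A \otimes_R -$. Hence it is bijective on the left-hand terms.
\end{proof}

\subsection{The completed category}
\label{ss:completed}

From now on $G$ is reductive, and $\sK(-)$ denotes non-equivariant K-theory tensored with $\bk$. The object $\Xi_W^\bk$ is tilting with full support, so it has $\scT_{w_0}$ as a direct summand. For both objects all standard multiplicities are equal to $1$, see~\cite[Lemma~6.9]{BR}. Hence they are isomorphic, and Theorem~\ref{thm:main} identifies $\End(\scT_{w_0})$ with
\[
C := \sK(G^\vee/B^\vee).
\]

Let $\bP$ be the coweight lattice of the root system of $G$. It is classical that the line bundles induce an isomorphism $\bk[\bP]/\fa \simto C$; compare~\cite[Corollary~9.2]{BR}. Here $\fa$ is generated by the elements $\mathrm{ch}(M)-\dim(M)$, where $M$ runs over the representations of the simply connected group with weight lattice $\bP$. The weights of $M$ add up to zero, so $\fa$ lies in the square of the augmentation ideal $\fm$. Thus, if $\fn$ is the maximal ideal of the local algebra $C$, the map $\lambda \mapsto e^\lambda-1$ induces an isomorphism
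\begin{equation}
\label{eqn:cotangent}
\bk \otimes_\Z \bP \simto \fn/\fn^2.
\end{equation}

\begin{proof}[Proof of Corollary~{\rm \ref{cor:completed}}]
Let $A:=R_T^\wedge$, and let $A_n$ be its quotient by the $n$-th power of the maximal ideal. To $\scF$ in $D(A)$ we attach the projective system $(\scF^{A_n}[\dim T])_n$ of complexes of $\bk$-sheaves on $G/U$. This sends $\Delta_w$ and $\nabla_w$ to the free-monodromic standard and costandard objects of~\cite[\S 5.3]{BR}, and triangles to projective systems of triangles. It therefore defines an $A$-linear triangulated functor to the completed category. The analogue of~\eqref{eqn:DN} holds there, and both families generate that category by~\cite[Lemma~5.4]{BR}. So our functor is an equivalence. As above, it sends $\Xi_W^A$ to $\hTil_{w_0}$. Since $\Z[\Lambda] \otimes_{\Z[Q]} \sK_W \cong \sK_{T^\vee}(G^\vee/B^\vee)$, the first claim follows from Theorem~\ref{thm:main}.

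The map $\End(\hTil_{w_0}) \to \Fun(W,A)$ is injective, since the $\sd_w$ are nonzero in the domain $A$. By~\cite[Lemma~6.1]{BR} it sends the image of $a \otimes b$ to the function $w \mapsto w^{-1}(a)b$. Hence the left monodromy of $\lambda \in \Lambda$ is the class of the line bundle whose fiber at $B^\vee$ has weight $\lambda$. By Nakayama's lemma, \eqref{eqn:mon} is surjective if and only if these classes generate $C$. By~\eqref{eqn:cotangent}, this holds if and only if $\bk \otimes \Lambda \to \bk \otimes \bP$ is surjective. The cokernel of $\Lambda \to \bP$ has order $\#\pi_0(Z(G))$, so this is the condition in the statement.

It remains to see that surjectivity implies injectivity. If~\eqref{eqn:mon} is surjective, we can choose $\#W$ elements $a_i \in A$ such that the $a_i \otimes 1$ map to an $A$-basis. For any $a \in A$ there is then a unique family $(c_i)$ in $A$ such that
\[
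w^{-1}(a)=\sum_i w^{-1}(a_i)c_i \quad \text{for all $w \in W$.}
\]
By uniqueness the $c_i$ are $W$-invariant, so the $a_i$ generate $A$ over $A^W$. The source of~\eqref{eqn:mon} is thus generated over $A$ by the $a_i \otimes 1$, and the map is injective.
\end{proof}

\section{The multiplicative coinvariant algebra}
\label{sec:coinv}

In the rest of the paper $G$ is simple of rank $r$. Since $\scO$ depends only on the root system, we take $G$ adjoint, so that $G^\vee$ is simply connected with weight lattice $\bP$. The field $\bk$ is arbitrary.

\subsection{Gradings compatible with Schubert varieties}
\label{ss:schubert}

For $x \in W$, let $\psi_x \in C$ be the class of the structure sheaf of the opposite Schubert variety through $xB^\vee$, which has codimension $\ell(x)$. These classes form a basis of $C$. If $\Omega \subset W$ is closed upwards, we let $C_\Omega$ be the span of the $\psi_x$ with $x \in \Omega$. This is the kernel of the surjection $C \to \sK(Y_I^\vee)$, where $I=\{w \mid w^{-1} \notin \Omega\}$.

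Filtering K-theory by codimension and using Chevalley's formula~\cite{Ch}, we see that for $\lambda \in \bP$ we have
\begin{equation}
\label{eqn:chev}
(e^\lambda-1) \cdot \psi_x \equiv \pm \sum_{\gamma} \langle \lambda,\gamma \rangle \, \psi_{xs_\gamma}
\end{equation}
modulo the span of the $\psi_y$ with $y>x$ and $\ell(y) \geq \ell(x)+2$. Here $\gamma$ runs over the positive roots of $G$ such that $\ell(xs_\gamma)=\ell(x)+1$.

\begin{prop}
\label{prop:degrees}
Suppose that $C$ is endowed with a $\Z$-grading for which all the ideals $C_\Omega$ are homogeneous. Then its Poincar\'e polynomial is $\sum_{x \in W} z^{d\ell(x)}$ for some $d \in \Z$.
\end{prop}

\begin{proof}
Let $n(x)$ be the degree of the line $C_{\geq x}/C_{>x}$. This is also the degree of $C_\Omega/C_{\Omega \smallsetminus \{x\}}$ whenever $x$ is minimal in $\Omega$. Hence the Poincar\'e polynomial is $\sum_x z^{n(x)}$. Note that $n(e)=0$, and that $\fn=C_{>e}$ is homogeneous.

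Let $y=xs_\gamma$ with $\ell(y)=\ell(x)+1$, and let $\Omega:=\{u \mid u \geq x\}$. The graded module $C_\Omega/C_{\Omega \smallsetminus \{x,y\}}$ has the graded submodule $\bk\psi_y$, with quotient $\bk\psi_x$. Multiplication defines a graded map
\[
\fn/\fn^2 \to \Hom_\bk(\bk\psi_x,\bk\psi_y).
\]
By~\eqref{eqn:cotangent} and~\eqref{eqn:chev}, this map is the linear form $\pm\gamma$ on $\bk \otimes \bP$. So $\gamma$ vanishes on all homogeneous components of $\fn/\fn^2$ of degree different from $n(y)-n(x)$.

The simple roots form a basis of the dual of $\bk \otimes \bP$. Taking $\gamma=\alpha_s$, we see that $\alpha_s$ is homogeneous, and that $n(xs)-n(x)$ has the same value $d_s$ for all $x$ with $xs>x$. Now let $s,t$ be adjacent in the Dynkin diagram, labelled so that $t(\alpha_s)=\alpha_s+\alpha_t$. Taking $x=t$ and $y=st$, we see that $\alpha_s+\alpha_t$ is homogeneous, so $d_s=d_t$. The diagram is connected, so all the $d_s$ have a common value $d$, and $n(x)=d\ell(x)$.
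\end{proof}

\subsection{The obstruction at bad primes}

\begin{prop}
\label{prop:bad}
If $p$ is bad, then $C$ admits no grading with Poincar\'e polynomial $\sum_{x \in W} z^{\ell(x)}$.
\end{prop}

\begin{proof}
Assume that such a grading exists. Then $\fn$ is the part of positive degree, and the part of degree $1$ has dimension $r=\dim(\fn/\fn^2)$. So $C$ is generated in degree $1$, and $\fn^i$ is the part of degree at least $i$. This has two consequences.
\begin{enumerate}
\item[(a)]
We have $\fa \not\subset \fm^3$. Indeed, the number of elements of length $2$ in $W$ is $\binom{r+1}{2}-1$, whereas $\dim(\fm^2/\fm^3)=\binom{r+1}{2}$.
\item[(b)]
If some element of $\fn \smallsetminus \fn^2$ has its square in $\fn^3$, then some element of $\fn \smallsetminus \fn^2$ has square zero, namely its component of degree $1$.
\end{enumerate}

We first use (a), through a computation familiar from the study of the $\gamma$-filtration~\cite{BNZ,GZ}. Let $J \subset \Z[\bP]$ be the augmentation ideal. For a representation $M$ of $G^\vee$, the class of $\mathrm{ch}(M)-\dim(M)$ in $J^2/J^3=\mathrm{S}^2(\bP)$ is $\frac{1}{2}\sum_\lambda \lambda^2$, where $\lambda$ runs over the weights of $M$ with multiplicities. This equals $d_M \cdot q$, where $q$ is the invariant integral quadratic form with value $1$ on the short coroots of $G^\vee$, and $d_M$ is the Dynkin index of $M$. The greatest common divisor of the $d_M$ is as follows; see~\cite[Proposition~2.6]{LS}.
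\[
\begin{array}{c|c|c|c|c|c}
G^\vee & A_n,\ C_n & B_n \, (n \geq 3),\ D_n \, (n \geq 4),\ G_2 & F_4,\ E_6 & E_7 & E_8 \\
\hline
\gcd & 1 & 2 & 6 & 12 & 60
\end{array}
\]
If $p$ divides this number, then $\fa \subset \fm^3$, contradicting (a). Two cases remain, and in both we contradict (b).

\emph{The case $G^\vee=\mathrm{Sp}_{2n}$, $n \geq 2$, $p=2$.}
Write $t_i=e^{\epsilon_i}-1$ for the standard basis $(\epsilon_i)$ of $\bP$, and $\sigma=\sum_i t_i$. The ideal $\fa$ is generated by the elementary symmetric functions in the elements $e^{\epsilon_i}+e^{-\epsilon_i}-2=t_i^2/(1+t_i)$. Modulo $\fm^4$ it is therefore generated by
\[
f=\sigma^2+\sum_i t_i^3.
\]
In particular $\sigma^2 \in \fn^3$. Suppose that $\zeta \in \fm$ has nonzero linear term $\zeta_1$ and that $\zeta^2 \in \fa$. Since $p=2$ we have $\zeta^2 \equiv \zeta_1^2$ modulo $\fm^4$. So $\zeta_1^2 \equiv (u_0+u_1)f$ modulo $\fm^4$, for a scalar $u_0 \neq 0$ and a linear form $u_1$. The cubic terms give $u_0\sum_i t_i^3=u_1\sigma^2$. Differentiating in $t_1$, we find that $t_1^2$ is a scalar multiple of $\sigma^2$. This is false for $n \geq 2$.

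\emph{The case $G^\vee=G_2$, $p=3$.}
Here $\bk[\bP]=\bk[x_1,x_2,x_3]/(x_1x_2x_3-1)$, and $W$ is generated by the permutations and the simultaneous inversion of the $x_i$. If $a=\sum_i x_i$ and $b=\sum_i x_i^{-1}$, then $\fa=(a+b,ab)$. Thus $C$ is the universal splitting algebra, over $\bk[a]/(a^2)$, of the polynomial
\[
X^3-aX^2-aX-1=(X-1)^3-aX(X+1).
\]
Adjoining the root $x_1=1+t$ gives the algebra $C_1=\bk[t]/(t^6)$, in which $a=t^3/(x_1(x_1+1))$. Then $C=C_1 \oplus C_1\delta$, where $\delta=x_2-x_3$ satisfies
\[
\delta^2=(a-x_1)^2-4x_1^{-1}=t^3x_1^{-1}+ax_1=-at.
\]
So $\delta^2$ is a unit multiple of $t^4$, and $(t,\delta)$ is a basis of $\fn/\fn^2$. In particular $\delta^2 \in \fn^3$. Suppose that $u+v\delta \in \fn \smallsetminus \fn^2$ has square zero, with $u,v \in C_1$. Then $uv=0$ and $u^2=v^2at$. If $v$ is a unit, we get $u=0$ and then $t^4=0$, which is false. Otherwise $u$ is a unit multiple of $t$, and $t^2 \in (t^4)$, which is false as well.
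\end{proof}

\begin{rmk}
In the last case, rescaling $\delta$ gives $C \cong \bk[t,\delta]/(t^6,\delta^2-t^4)$. This algebra has a grading with $\deg(t)=1$ and $\deg(\delta)=2$. So the condition on the Poincar\'e polynomial cannot be dropped. By Theorem~\ref{thm:good}, this grading does not come from a grading on $\scO$.
\end{rmk}

\section{Gradings and formality}
\label{sec:gradings}

\subsection{Gradings on \texorpdfstring{$\scO$}{O}}

\begin{prop}
\label{prop:O-to-C}
If $\scO$ admits a nontrivial grading, then $C$ admits a grading with Poincar\'e polynomial $\sum_{x \in W} z^{\ell(x)}$.
\end{prop}

\begin{proof}
A grading on $\scO$ includes a grading on $C=\End(\scP_e)$. Let $I$ be an ideal. The restriction $\Xi_I^\bk$ of $\scP_e=\Xi_W^\bk$ to $Y_I$ is perverse, and it is the largest quotient of $\scP_e$ supported on $Y_I$. The kernel of $\scP_e \to \Xi_I^\bk$ is thus the sum of the images of all morphisms $\scP_w \to \scP_e$ with $w \notin I$. Since $\scP_e$ is projective, the kernel of $C \to \End(\Xi_I^\bk)$ is spanned by the compositions $\scP_e \to \scP_w \to \scP_e$ with $w \notin I$. In particular, it is homogeneous.

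By Theorem~\ref{thm:main}, these kernels are exactly the ideals $C_\Omega$. So Proposition~\ref{prop:degrees} applies and provides an integer $d$. If $d \neq 0$, we divide all degrees by $d$ and we are done.

Assume that $d=0$, so that $C$ is concentrated in degree $0$. By~\cite[Corollary~11.3]{BR}, which holds over any field, the functor $\Hom(\scP_e,-)$ from projective objects to $C$-modules is fully faithful. Hence the graded $C$-module $\Hom(\scP_e,\scP_w)$ is indecomposable, and so it is concentrated in a single degree $c_w$. By faithfulness, any nonzero homogeneous morphism $\scP_v \to \scP_w$ has degree $c_w-c_v$. The grading is then trivial, contrary to our assumption.
\end{proof}

\subsection{Formality}

For a graded right $\bE$-module $M$, we set $M\{1\}^i=M^{i+1}$. Let $\mathcal{D}$ be the unbounded derived category of graded right $\bE$-modules. Its compact objects form the category $\mathcal{K}$ of bounded complexes of finitely generated projective modules. This is the mixed derived category of~\cite{AR2}.

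To a complex $L$ we attach the dg-module $\mu(L):=\bigoplus_i L^i\{-i\}$. The functor $\mu$ is invariant under the twist $\langle 1 \rangle:=\{-1\}[1]$. For $N$ in $\mathcal{K}$ and $L$ in $\mathcal{D}$, it induces an isomorphism
\begin{equation}
\label{eqn:degrading}
\bigoplus_{n \in \Z} \Hom(N,L\langle n \rangle) \simto \Hom(\mu N,\mu L),
\end{equation}
as one sees by reduction to $N=\bE$.

The next lemma is an instance of the familiar principle that rigid objects are gradable; compare~\cite{Ro}. It allows us to treat equivalences which are not assumed to send $\scE$ to $\bE$.

\begin{lem}
\label{lem:rigid}
Let $M$ be an indecomposable object of $\Perf(\bE)$ with $\Hom(M,M[1])=0$. Then $M \cong \mu(N)$ for some $N$ in $\mathcal{K}$.
\end{lem}

\begin{proof}
Let $\partial$ be the differential of $M$, and let $L$ be the complex with terms $L^i=M\{i\}$ and differential $\partial$. Then $\mu(L)$ is $M[t,t^{-1}]$ with differential $t\partial$, where $t$ has degree $0$. We have an exact sequence of dg-modules
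\[
0 \to \mu(L) \xrightarrow{t-1} \mu(L) \to M \to 0.
\]
The cohomology of $\mu(L)$ is finitely generated over $\bk[t,t^{-1}]$. Since $M$ is perfect, so is $\Hom(M,\mu(L)[1])$. By our assumption $t-1$ acts surjectively on this module, hence also injectively. The long exact sequence now shows that $\id_M$ lifts to $\mu(L)$.

A semi-free resolution of $L$ is a filtered union of subcomplexes that belong to $\mathcal{K}$. As $M$ is compact, it follows that $M$ is a direct summand of $\mu(N)$ for some $N$ in $\mathcal{K}$. By the Krull--Schmidt property we can take $N$ indecomposable. By~\eqref{eqn:degrading}, $\End(\mu N)$ is then a finite-dimensional graded algebra whose part of degree $0$ is local. Such an algebra is local by~\cite[Section~3]{GG}, so $M \cong \mu(N)$.
\end{proof}

\begin{prop}
\label{prop:formal}
If there is a $\bk$-linear triangulated equivalence $\Db_U(G/B,\bk) \cong \Perf(\bE)$, then $\scO$ admits a nontrivial grading.
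\end{prop}

\begin{proof}
Recall that $\Db_U(G/B,\bk) \cong \Db\scO$, see~\cite[Corollary~3.3.2]{BGS}, and that $\scO$ has finite global dimension. So the images of the $\scP_w$ generate $\Perf(\bE)$, and there are no morphisms of nonzero cohomological degree between them. By Lemma~\ref{lem:rigid} they have the form $\mu(N_w)$. The isomorphisms
\[
\Hom(\scP_v,\scP_w) \cong \bigoplus_{n \in \Z} \Hom(N_v,N_w\langle n \rangle)
\]
define a grading on $\scO$.

Suppose that this grading is trivial. After twisting the $N_w$, their direct sum $N$ satisfies $\Hom^\bullet(N,N\langle n \rangle)=0$ for all $n \neq 0$. If $L$ in $\mathcal{D}$ is right orthogonal to all shifts of all the $N\langle n \rangle$, then $\mu(L)=0$ by~\eqref{eqn:degrading}, so $L=0$. By~\cite[Lemma~2.2]{Ne}, the $N\langle n \rangle$ therefore generate $\mathcal{K}$ as a thick subcategory. Hence $\mathcal{K}$ is the orthogonal direct sum of the thick subcategories generated by each $N\langle n \rangle$. It follows that $\Hom^\bullet(L,L\langle n \rangle)=0$ for any indecomposable $L$ in $\mathcal{K}$ and any $n \neq 0$.

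However, for $s \in S$ the indecomposable projective module $L=\Hom^\bullet(\scE,\scE_s)$ satisfies
\[
\Hom(L,L\langle -2 \rangle[2]) \cong \Hom(\scE_s,\scE_s[2]) \cong \sH^2(\PP^1;\bk) \neq 0.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm \ref{thm:good}}]
As recalled in~\S\ref{ss:intro-bad}, \eqref{it:good} implies \eqref{it:coh} and \eqref{it:formal}. Clearly \eqref{it:coh} implies \eqref{it:poinc}. Propositions~\ref{prop:formal}, \ref{prop:O-to-C} and~\ref{prop:bad} give the implications $\eqref{it:formal} \Rightarrow \eqref{it:grading} \Rightarrow \eqref{it:poinc} \Rightarrow \eqref{it:good}$.
\end{proof}

\section{Characters of tilting sheaves}
\label{sec:char}

In this section we prove Theorem~\ref{thm:char}. Both sides of~\eqref{eqn:char} depend on $\bk$ only through $p$, so we take $\bk=\mathbb{F}_4$. For $w$ in a standard parabolic subgroup, both sides can be computed in the corresponding Levi subgroups. It is therefore enough to treat the groups $G^\vee=\mathrm{Sp}_{2m}$ ($m \geq 3$), $\mathrm{Spin}_9$ and $\mathrm{Spin}_{12}$. In the last two cases we set $m=2$ and $m=3$ respectively.

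\subsection{Some Schubert cones}

Let $G^\vee/P^\vee$ be the variety of isotropic $m$-planes in the vector representation, with base point $L_0$. Let $W_P$ be the Weyl group of $P^\vee$, and let $s$ be the simple reflection not in $W_P$.

Let $F$ be the variety of pairs $L_- \subset L_0 \subset L_+$ with $\dim(L_\pm)=m \pm 1$, where we require that $L_+=L_-^\perp$ in the symplectic case, and that $L_+$ be isotropic in the orthogonal cases. It is homogeneous under $P^\vee$. We set
\[
\widetilde{X} := \{(L_-,L_+,L) \in F \times G^\vee/P^\vee \mid L_- \subset L \subset L_+\}.
\]
This is a $\PP^1$-bundle over $F$, and we identify $F$ with the section $L=L_0$. The projection $f : \widetilde{X} \to G^\vee/P^\vee$ contracts $F$ to a point and is an embedding elsewhere. Its image is a Schubert variety.

The normal bundle $\mathscr{N}$ of $F$ has fibers $\Hom(L_0/L_-,L_+/L_0)$. Thus:
\begin{itemize}
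\item
in the symplectic case, $F=\PP^{m-1}$ and $\mathscr{N}=\mathcal{O}(-2)$;
\item
in the orthogonal cases, $F=\PP^{m-1} \times \mathcal{Q}$ for a smooth quadric $\mathcal{Q}$ of dimension $m+1$, and $\mathscr{N}=\mathcal{O}(-1,-1)$.
\end{itemize}
In the first case the singularity is $\C^m/\{\pm 1\}$, which is a known source of non-perverse parity sheaves; see~\cite[\S 4.3]{JMW}.

Let $\rho_\sH$ be the rank of multiplication by $c_1(\mathscr{N})$ on $\sH^\bullet(F;\bk)$. Let $\rho_\sK$ be the rank of multiplication by $1-[\mathscr{N}^{-1}]$ on $\sK(F)$.

\begin{lem}
\label{lem:ranks}
We have $\rho_\sH<\rho_\sK$.
\end{lem}

\begin{proof}
In the symplectic case $\rho_\sH=0$. Since $1-[\mathcal{O}(2)]=(1-[\mathcal{O}(1)])^2$ in characteristic $2$, we have $\rho_\sK=m-2$.

In the orthogonal cases, the cokernels of the two maps are
\[
\sH^\bullet(\mathcal{Q};\bk)/\bigl(c_1(\mathcal{O}(1))^m\bigr) \quad \text{and} \quad \sK(\mathcal{Q})/\bigl((1-[\mathcal{O}(-1)])^m\bigr).
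\]
In both cases we divide by the class of a smooth conic in $\mathcal{Q}$. In cohomology this is twice the class of a line, so it vanishes. In K-theory it has Euler characteristic $1$, so it does not. Hence the second cokernel is smaller than the first.
\end{proof}

Let $Z:=\widetilde{X} \times_{G^\vee/P^\vee} G^\vee/B^\vee$. It is a resolution of a Schubert variety in $G^\vee/B^\vee$, say the one labelled by $w$. Let $u \in W_P$ be the shortest element that labels the open cell of $F$. Concatenating reduced expressions for $u$, for $s$ and for the longest element of $W_P$, we obtain a word whose Bott--Samelson variety $\Sigma$ maps birationally to $Z$ over $G^\vee/B^\vee$. In particular, this word is a reduced expression $w=s_1 \cdots s_n$.

\subsection{Comparison of the two sides}

Set $b:=\dim \sH^\bullet(\widetilde{X};\bk)$. In view of Lemma~\ref{lem:ranks}, Theorem~\ref{thm:char} is a consequence of the following statement.

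\begin{prop}
We have
\begin{align*}
\sum_{v \in W} \dim \sH^\bullet \bigl( (\scE_w^\vee)_{vB^\vee} \bigr) &= (b-\rho_\sH) \cdot \#W_P, \\
\sum_{v \in W} (\scT_{w^{-1}} : \nabla_v) &\leq (b-\rho_\sK) \cdot \#W_P.
\end{align*}
\end{prop}

\begin{proof}
The complex $f_*\underline{\bk}_{\widetilde{X}}$ is a parity complex. The dimensions of its stalks, summed over the Bruhat cells, add up to the Euler characteristic $b$ of $\widetilde{X}$. It is the direct sum of an indecomposable complex $\scF$ with full support and of shifted skyscraper sheaves at $L_0$. By~\cite[Section~3]{JMW}, the number of the latter is the rank of the intersection form of the fiber $F$, which is $\rho_\sH$. The pullback of $\scF$ to $G^\vee/B^\vee$ is again indecomposable, see~\cite[Proposition~3.5]{WB}. It is therefore a shift of $\scE_w^\vee$, and the first formula follows.

We turn to the inequality. Write $V_\bk:=\Hom(\scT_{w_0},-)$. The sum to be bounded is the dimension of $V_\bk(\scT_{w^{-1}})$. By~\cite[Theorem~11.8]{BR}, $V_\bk$ is fully faithful on tilting objects, and it sends the Bott--Samelson object of the word $(s_n,\ldots,s_1)$ to
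\[
R_T^\wedge \otimes_{(R_T^\wedge)^{s_n}} \cdots \otimes_{(R_T^\wedge)^{s_2}} R_T^\wedge \otimes_{(R_T^\wedge)^{s_1}} \bk.
\]
By the projective bundle theorem, this $C$-module is $\sK(\Sigma)$; compare~\cite{Eb}. So the indecomposable summands of $\sK(\Sigma)$ are $V_\bk(\scT_{w^{-1}})$ and some modules $V_\bk(\scT_x)$ with $x<w^{-1}$. By Theorem~\ref{thm:main}, $C$ acts on the latter through $\sK(Y_I^\vee)$, where $I=\{x \mid x<w^{-1}\}$. They are thus annihilated by $\psi_w$. Consequently, any direct summand of $\sK(\Sigma)$ which is not annihilated by $\psi_w$ has $V_\bk(\scT_{w^{-1}})$ as a direct summand. We now construct such a summand.

Since $\Sigma \to Z$ is a birational morphism of smooth projective varieties, pushforward is a $C$-linear left inverse to pullback. Hence $\sK(Z)$ is a direct summand of $\sK(\Sigma)$. It is not annihilated by $\psi_w$. Indeed, the Schubert variety and the opposite Schubert variety labelled by $w$ meet transversally in one point, so the pullback of $\psi_w$ to $Z$ has Euler characteristic $1$.

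Let $i : F \times P^\vee/B^\vee \to Z$ be the embedding of the preimage of $F$. Consider the $C$-linear maps
\[
\sK(F) \otimes \sK(P^\vee/B^\vee) \xrightarrow{i_*} \sK(Z) \xrightarrow{i^*} \sK(F) \otimes \sK(P^\vee/B^\vee),
\]
where $C$ acts on the outer terms through the second factor. Their composition is multiplication by $(1-[\mathscr{N}^{-1}]) \otimes 1$. It follows that
\[
\sK(Z) \cong M \oplus \sK(P^\vee/B^\vee)^{\oplus \rho_\sK}
\]
for some $C$-module $M$, of dimension $(b-\rho_\sK) \cdot \#W_P$. As $w \notin W_P$, the class $\psi_w$ annihilates $\sK(P^\vee/B^\vee)$, so it does not annihilate $M$. Therefore $V_\bk(\scT_{w^{-1}})$ is a direct summand of $M$.
\end{proof}

\begin{rmk}
For $G=\mathrm{SO}_{2m+1}$, the two numbers in the proposition are $2m \cdot m!$ and $(m+2) \cdot m!$. Thus for $\mathrm{SO}_7$ in characteristic $2$, formula~\eqref{eqn:char} predicts an indecomposable tilting sheaf with $36$ costandard subquotients, whereas the actual object has at most $30$.
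\end{rmk}

\end{document}
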